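\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\ki}{\mathcal I}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\ks}{\mathcal S}
\newcommand{\kz}{\mathcal Z}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\renewcommand{\cong}{\simeq}

\begin{document}

\title[On the universal ideal functor]{On the universal ideal functor for Hilbert schemes of points on Enriques surfaces}
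\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krug and Sosna that the universal ideal sheaf induces a spherical functor from an Enriques surface to the Calabi--Yau cover of its Hilbert scheme of points, whose twist is neither standard nor the twist along a spherical object. The underlying embedding theorem for surfaces with $p_g=q=0$ is obtained from a single mutation on the nested Hilbert scheme, without the derived McKay correspondence and without tautological objects.
\end{abstract}
\maketitle

\section{Introduction}

Let $Z$ be a smooth projective complex variety and $\Db(Z)$ its bounded derived category of coherent sheaves. Shifts, automorphisms of $Z$ and tensor products with line bundles generate the group of standard autoequivalences of $\Db(Z)$. If $Z$ is Calabi--Yau, there are also the twists along spherical objects, see \cite{ST}, and, more generally, along spherical functors. Hilbert schemes of points are a source of such functors. For a smooth projective surface $S$, let $\kz_n\subset S\times S^{[n]}$ be the universal family, $\ki_n$ its ideal sheaf and
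\[F_n\colon \Db(S)\to\Db(S^{[n]})\]
the Fourier--Mukai transform with kernel $\ki_n$. For a K3 surface, Addington \cite{Add} proved that $F_n$ is a $\IP^{n-1}$-functor, and spherical if $n=2$.

This note concerns the counterpart for an Enriques surface $X$, which is due to Krug and Sosna. In this case $\omega_{X^{[n]}}$ has order two and defines an \'etale double cover $\pi\colon\CY_n\to X^{[n]}$ by a Calabi--Yau variety; see \cite[Thm.\ 3.1]{OS}.

\begin{thm}[{\cite[Thm.\ 1.1 and Sect.\ 3]{KS}}]\label{main}
Let $X$ be an Enriques surface and $n\ge2$.
\begin{enumerate}
\item For every admissible subcategory $i\colon\ka\to\Db(X)$, the functor $\pi^*F_ni\colon\ka\to\Db(\CY_n)$ is split spherical. Its twist is equivariant and descends to an autoequivalence of $\Db(X^{[n]})$.
\item For $\ka=\Db(X)$, this twist $\tilde T$ is neither a standard autoequivalence nor the twist along a spherical object.
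\end{enumerate}
\end{thm}

The substance of part (1) lies in the following embedding theorem.

\begin{thm}[{\cite[Thm.\ 1.2]{KS}}]\label{embedding}
Let $S$ be a smooth projective surface with $p_g=q=0$. Then $F_n$ is fully faithful for all $n\ge 2$.
\end{thm}

Our aim is to give simpler proofs of these results. The earlier proofs of Theorem \ref{embedding} and of its K3 analogue that we know of share one strategy. One writes $F_n$ as a shifted cone of the transforms $F'$ and $F''$ with kernels $\ko_{S\times S^{[n]}}$ and $\ko_{\kz_n}$, computes the four compositions of these functors with their right adjoints, and determines enough of the maps between the results to see the cancellations. In \cite{KS} the four compositions are taken from \cite[Sect.\ 6]{Mea}. They rest on the formulae for cohomology and extension groups of tautological objects in \cite{Sca} and \cite{Kru1}, hence on the derived McKay correspondence of \cite{BKR} and \cite{Hai}. This route was shortened in \cite{Kru2}, where the McKay correspondence remains the main tool. Addington \cite[Sect.\ 2]{Add} instead computes the four compositions for a K3 surface on the nested Hilbert scheme $S^{[n-1,n]}$, using the geometry of its maps to both $S\times S^{[n-1]}$ and $\kz_n$. Belmans, Fu and Raedschelders \cite{BFR} prove Theorem \ref{embedding} for $n=2$, in any dimension at least two, by a computation of the same kind.

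The last two works are the closest to ours, and we owe to them the idea of working on the nested Hilbert scheme. However, we do not decompose $F_n$, and none of the four compositions appears. Instead, we pull $F_n$ back along $g\colon S^{[n-1,n]}\to S^{[n]}$ and prove that \emph{$g^*F_n$ is already fully faithful}. The reason is that the standard exact sequence relating $\ki_n$ and $\ki_{n-1}$ exhibits $g^*F_n$, up to a shift, as a mutation in the sense of \cite{Bon} of a functor which is visibly fully faithful. Since $g^*$ is faithful, Theorem \ref{embedding} follows. Apart from the classical description of $S^{[n-1,n]}$, the argument needs only one Koszul complex and the trace map of $g$.

The passage from Theorem \ref{embedding} to Theorem \ref{main}(1) is formal. Here we follow \cite[Prop.\ 1.1]{Add} and \cite{KS}, and we include the argument for completeness. Part (2) is proved in \cite{KS} by a rank computation together with an argument involving spanning classes and cohomological amplitude. We observe that the sign of the rank settles both assertions: $\tilde T$ sends a skyscraper sheaf to an object of positive rank, which no standard autoequivalence and no twist along a spherical object does.

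Section \ref{prelim} states the results we quote and proves two standard lemmas. Both theorems are proved in Section \ref{proofs}.
\smallskip

\noindent
\textbf{Conventions.} Varieties are irreducible and defined over $\IC$. Functors, including the dual $(-)^\vee$, are derived. We write $\Hom^*(A,B)=\bigoplus_k\Hom(A,B[k])[-k]$ and $\Ho^*(A)=\Hom^*(\ko,A)$, and $\chi(A,B)$ is the Euler characteristic of $\Hom^*(A,B)$. The adjoints of a functor $G$ are $G^L$ and $G^R$. Projectivisations parametrise one-dimensional quotients. For a morphism $f$ we set $f_S=\id_S\times f$.

\section{Preliminaries}\label{prelim}

\subsection{Nested Hilbert schemes}\label{nested}
Let $S$ be any smooth projective surface and $n\ge1$. By \cite{Fog}, $S^{[n]}$ is a smooth projective variety of dimension $2n$. We let $S^{[0]}$ be a point and $\ki_0=\ko_S$. The \emph{nested Hilbert scheme} $N=S^{[n-1,n]}$ parametrises pairs $\zeta\subset\xi$ of subschemes of $S$ of lengths $n-1$ and $n$. Sending such a pair to $\zeta$, to $\xi$ and to the support of $\ki_\zeta/\ki_\xi$, respectively, defines morphisms
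\[f\colon N\to S^{[n-1]},\qquad g\colon N\to S^{[n]},\qquad \rho\colon N\to S.\]
We set $\sigma=(\rho,f)\colon N\to S\times S^{[n-1]}$ and $j=(\rho,\id)\colon N\to S\times N$. We use the following classical facts, all of which can be found in \cite[Sect.\ 1]{EGL}; for the first one see also \cite{Che} and \cite{Tik}.

\begin{enumerate}
\item[(N1)] The scheme $N$ is a smooth projective variety of dimension $2n$.
\item[(N2)] There is a resolution $0\to W\to V\to\ki_{n-1}\to0$ by vector bundles of ranks $r$ and $r+1$, for some $r$. The morphism $\sigma$ identifies $N$ with $\IP(\ki_{n-1})$, that is, with the zero scheme of $h^*W\to h^*V\to\ko(1)$ in the projective bundle $h\colon\IP(V)\to S\times S^{[n-1]}$. We write $\kl=\ko(1)|_N$.
\item[(N3)] On $S\times N$ there is an exact sequence
\begin{equation}\label{basic}
0\to g_S^*\ki_n\to f_S^*\ki_{n-1}\to j_*\kl\to0,
\end{equation}
in which the surjection is adjoint to the tautological map $j^*f_S^*\ki_{n-1}=\sigma^*\ki_{n-1}\to\kl$.
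\end{enumerate}

The derived and underived pull-backs in (\ref{basic}) agree, because $\ki_m$ is flat over $S^{[m]}$. Since a reduced $\xi$ has exactly $n$ subschemes of length $n-1$, the morphism $g$ is surjective and generically finite. For $n=1$ we have $N=S$, and (\ref{basic}) is the structure sequence of the diagonal.

The next lemma is well known; compare \cite[Lem.\ 1.1]{EGL} for the analogous computation with Chern classes.

\begin{lemma}\label{koszul}
The natural maps $\ko\to\sigma_*\ko_N$ and $\ki_{n-1}\to\sigma_*\kl$ are isomorphisms, and $\sigma_*\kl^{-1}\cong\ko$.
\end{lemma}

\begin{proof}
By (N1) and (N2), $N$ has codimension $r$ in $\IP(V)$ and is cut out by a section of a bundle of rank $r$. Hence $\kl^k$ is resolved by the Koszul complex with terms $h^*(\wedge^aW)\otimes\ko(k-a)$ in degree $-a$, for $0\le a\le r$. We apply $h_*$, using
\[h_*\ko(1)=V,\qquad h_*\ko=\ko,\qquad h_*\ko(-r-1)\cong\det V^\vee[-r]\]
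and $h_*\ko(l)=0$ for $-r\le l\le-1$. For $k=0$ only the term $a=0$ contributes, and we get $\ko$. For $k=1$ the terms $a=0,1$ contribute, and we get the resolution $W\to V$ of $\ki_{n-1}$. For $k=-1$ only the term $a=r$ contributes, and we get $\det W\otimes\det V^\vee$ in degree zero. This line bundle is trivial outside $\kz_{n-1}$, which is empty or of codimension two, so it is trivial.
\end{proof}

We also need the usual trace argument in characteristic zero; compare \cite{Kov}.

\begin{lemma}\label{trace}
For all $E,E'\in\Db(S^{[n]})$, the map
\[g^*\colon\Hom^*(E,E')\to\Hom^*(g^*E,g^*E')\]
is injective. In particular, $\Ho^*(E')$ embeds into $\Ho^*(g^*E')$.
\end{lemma}

\begin{proof}
The Jacobian of $g$ is a section of $\omega_N\otimes g^*\omega_{S^{[n]}}^{-1}\cong g^!\ko$. Together with the trace it gives maps $\ko\to g_*\ko_N\to g_*g^!\ko\to\ko$. Their composition is multiplication by $\deg g$ on the dense open set over which $g$ is finite and \'etale, hence everywhere. So $\ko\to g_*\ko_N$ has a left inverse. By the projection formula the same is true of $E'\to g_*g^*E'$, and the claim follows by adjunction.
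\end{proof}

\subsection{Spherical functors}\label{sphericalfunctors}
Let $G\colon\ka\to\Db(Z)$ be an exact functor with both adjoints. Its \emph{twist} $T$ and \emph{cotwist} $C$ are defined by completing the counit and the unit to triangles
\[GG^R\to\id\to T,\qquad \id\to G^RG\to C.\]
In this note $G$ is always the restriction of a Fourier--Mukai transform to an \emph{admissible} subcategory, that is, a full triangulated subcategory whose embedding has both adjoints. All these functors and maps are then induced by kernels and maps of kernels, and the cones are taken on that level; see \cite{Kuz} and \cite[Sect.\ 1.1]{Add}.

As in \cite{Add} and \cite{KS}, the functor $G$ is \emph{spherical} if $C$ is an equivalence and $G^R\cong CG^L$. It is \emph{split spherical} if, in addition, the second triangle splits. By a theorem of Rouquier and Anno, the twist of a spherical functor is an autoequivalence; see \cite[Thm.\ 1]{Add}. The case $\ka=\Db(\mathrm{Spec}\,\IC)$ is that of a spherical object $E\in\Db(Z)$, whose twist is
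\begin{equation}\label{st}
\mathrm{ST}_E(B)=\cone\bigl(\Hom^*(E,B)\otimes E\to B\bigr).
\end{equation}

\subsection{Canonical covers}\label{covers}
Let $Y$ be a smooth projective variety with $\omega_Y$ of order two. Its \emph{canonical cover} is the \'etale double cover $\pi\colon\tilde Y\to Y$ with $\pi_*\ko_{\tilde Y}=\ko_Y\oplus\omega_Y$. The bundle $\omega_{\tilde Y}$ is trivial, and $\pi_*$ is both left and right adjoint to $\pi^*$. Let $\tau$ be the covering involution. An autoequivalence $\tilde\Phi$ of $\Db(\tilde Y)$ is \emph{equivariant} if $\tau^*\tilde\Phi\cong\tilde\Phi\tau^*$. By \cite[Thm.\ 4.5]{BM}, it then \emph{descends}: there is an autoequivalence $\Phi$ of $\Db(Y)$ with $\pi_*\tilde\Phi\cong\Phi\pi_*$ and $\tilde\Phi\pi^*\cong\pi^*\Phi$.

\section{Proofs of the main results}\label{proofs}

\subsection{Surfaces with $p_g=q=0$}
Assume that $p_g=q=0$, which means $\Ho^*(\ko_S)=\IC$, and let $n\ge1$. By base change, the three terms of (\ref{basic}) are the kernels of the functors
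\[K=g^*F_n,\qquad P=f^*F_{n-1},\qquad Q=\rho^*(-)\otimes\kl\]
from $\Db(S)$ to $\Db(N)$. The connecting morphism of (\ref{basic}) induces a natural transformation $\delta\colon Q[-1]\to K$, which for every $A\in\Db(S)$ fits into an exact triangle
\begin{equation}\label{triangle}
Q(A)[-1]\xrightarrow{\ \delta_A\ }K(A)\to P(A)\to Q(A).
\end{equation}

\begin{lemma}\label{key}
We have $f_*\ko_N\cong\ko$ and $f_*K\cong0$.
\end{lemma}

\begin{proof}
The first claim follows from $\sigma_*\ko_N\cong\ko$ and $\Ho^*(\ko_S)=\IC$. By (N3), the composition
\[\ki_{n-1}\to f_{S*}f_S^*\ki_{n-1}\to f_{S*}j_*\kl=\sigma_*\kl\]
is the natural map, which is an isomorphism by Lemma \ref{koszul}. The first arrow is an isomorphism by the first claim and the projection formula, hence so is the second. Thus (\ref{basic}) gives $f_{S*}g_S^*\ki_n\cong0$, and this object is the kernel of $f_*K$.
\end{proof}

\begin{corollary}\label{acyclic}
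For all $n\ge1$ and $A\in\Db(S)$, we have $\Ho^*(F_n(A))=0$ and $\Ho^*(\ko_{S^{[n]}})=\IC$.
\end{corollary}

\begin{proof}
By Lemmas \ref{trace} and \ref{key}, the first space embeds into $\Ho^*(K(A))=\Ho^*(f_*K(A))=0$. The second one contains the constants and embeds into $\Ho^*(\ko_N)=\Ho^*(\ko_{S^{[n-1]}})$, so it equals $\IC$ by induction.
\end{proof}

\begin{proposition}\label{mutation}
For $n\ge2$, the functor $K=g^*F_n$ is fully faithful.
\end{proposition}

\begin{proof}
From $\sigma_*\ko_N\cong\ko$ and $\Ho^*(\ko_{S^{[n-1]}})=\IC$ we get $\rho_*\ko_N\cong\ko_S$. Hence $\rho^*$, and with it $Q$, is fully faithful.

Let $A,B\in\Db(S)$. By adjunction and Lemma \ref{key},
\[\Hom^*(P(A),K(B))\cong\Hom^*(F_{n-1}(A),f_*K(B))=0.\]
By the projection formula, the isomorphism $\sigma_*\kl^{-1}\cong\ko$ and the K\"unneth formula,
\begin{align*}
\Hom^*(Q(A),P(B))&\cong\Ho^*\bigl(\sigma^*(A^\vee\boxtimes F_{n-1}(B))\otimes\kl^{-1}\bigr)\\
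&\cong\Ho^*(A^\vee)\otimes\Ho^*(F_{n-1}(B))=0,
\end{align*}
where the last step is Corollary \ref{acyclic} for $n-1\ge1$. In view of (\ref{triangle}), these two vanishings show that the maps
\begin{align*}
(-)\circ\delta_A&\colon\Hom(K(A),K(B))\to\Hom(Q(A)[-1],K(B)),\\
\delta_B\circ(-)&\colon\Hom(Q(A)[-1],Q(B)[-1])\to\Hom(Q(A)[-1],K(B))
\end{align*}
are bijective. By naturality of $\delta$, we have $K(u)\circ\delta_A=\delta_B\circ Q(u)[-1]$ for every $u\in\Hom(A,B)$. Since $u\mapsto Q(u)$ is bijective, so is $u\mapsto K(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
The composition
\[\Hom(A,B)\xrightarrow{\ F_n\ }\Hom(F_n(A),F_n(B))\xrightarrow{\ g^*\ }\Hom(K(A),K(B))\]
is bijective by Proposition \ref{mutation}, and the second map is injective by Lemma \ref{trace}. Therefore both maps are bijective.
\end{proof}

\begin{remark}
Lemma \ref{key} identifies $P\to Q$ with the counit $f^*f_*Q\to Q$. Thus $K[1]$ is the left mutation of $Q$ through the subcategory $f^*\Db(S^{[n-1]})$, and the end of the proof of Proposition \ref{mutation} is the usual argument that mutations preserve morphisms; compare \cite{Bon}.
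\end{remark}

\subsection{Spherical functors from canonical covers}
We use the notation of Subsection \ref{covers} and set $d=\dim Y$. The following statement and its proof are essentially those of \cite[Prop.\ 1.1]{Add} and \cite[Sect.\ 3.2]{KS}.

\begin{proposition}\label{spherical}
Let $J\colon\ka\to\Db(Y)$ be the embedding of an admissible subcategory. Then $G=\pi^*J$ is split spherical and its twist $T$ is equivariant.
\end{proposition}

\begin{proof}
Let $\ks_Y=(-)\otimes\omega_Y[d]$, and set $\ks=J^R\ks_YJ$ and $\ks'=J^L\ks_Y^{-1}J$. As $J$ is fully faithful, Serre duality on $Y$ gives natural isomorphisms
\[\Hom(B,\ks A)\cong\Hom(A,B)^\vee\cong\Hom(\ks'B,A)\qquad\text{for }A,B\in\ka.\]
Hence $\Hom(B,\ks\ks'A)\cong\Hom(B,A)$ and $\Hom(\ks'\ks A,B)\cong\Hom(A,B)$, so $\ks$ is an equivalence by the Yoneda lemma.

The unit $\id\to\pi_*\pi^*\cong\id\oplus\ks_Y[-d]$ is the inclusion of the first summand, and the unit $\id\to J^RJ$ is an isomorphism. So the unit of $G$ is the inclusion of the first summand of $G^RG\cong\id\oplus\ks[-d]$. In particular, it splits, and $C\cong\ks[-d]$ is an equivalence. For $A\in\ka$ and $E\in\Db(\tilde Y)$ we have, naturally in both variables,
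\begin{align*}
\Hom(A,CG^LE)&\cong\Hom(G^LE,A[d])^\vee\\
&\cong\Hom(E,GA[d])^\vee\cong\Hom(GA,E),
\end{align*}
because $\omega_{\tilde Y}$ is trivial. Thus $CG^L\cong G^R$, and $G$ is split spherical.

Let $\ke\to\ko_{\Delta_Y}$ be the map of kernels inducing the counit $JJ^R\to\id$. The kernel of $T$ is the cone of the composition
\[(\pi\times\pi)^*\ke\to(\pi\times\pi)^*\ko_{\Delta_Y}=\ko_{\tilde Y\times_Y\tilde Y}\to\ko_{\Delta_{\tilde Y}}.\]
The first map is pulled back from $Y\times Y$ and the second one is the restriction to the diagonal, so both are invariant under $\tau\times\tau$. Hence the cone is isomorphic to its pull-back under $\tau\times\tau$, which gives $\tau^*T\cong T\tau^*$.
\end{proof}

\subsection{The case of Enriques surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
An Enriques surface has $p_g=q=0$, so $F_ni$ is fully faithful by Theorem \ref{embedding}. It has both adjoints, since $i$ and the Fourier--Mukai transform $F_n$ do. Part (1) now follows from Proposition \ref{spherical} with $Y=X^{[n]}$ and $J=F_ni$, together with the descent statement of Subsection \ref{covers}.

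For part (2), let $G=\pi^*F_n$, pick a point $y\in\CY_n$ and set $\xi=\pi(y)$. The functor $F_n^R$ has kernel $\ki_n^\vee\otimes p_X^*\omega_X[2]$, where $p_X$ is the projection to $X$; see \cite[Prop.\ 5.9]{Huy}. Hence
\[G^R(k(y))\cong F_n^R(k(\xi))\cong\ki_\xi^\vee\otimes\omega_X[2].\]
Every $E\in\Db(\CY_n)$ satisfies $\rk E=\chi(E,k(y))$. By adjunction, and since the class of $\ki_\xi$ is that of $\ko_X$ minus $n$ classes of points, we obtain
\[\rk GG^R(k(y))=\chi\bigl(G^R(k(y)),G^R(k(y))\bigr)=\chi(\ki_\xi,\ki_\xi)=1-2n.\]
The triangle defining the twist now yields
\[\rk\tilde T(k(y))=2n-1>0.\]
On the other hand, a standard autoequivalence sends $k(y)$ to a shifted skyscraper sheaf, which has rank zero, and for a spherical object $E$, Equation (\ref{st}) gives
\[\rk\mathrm{ST}_E(k(y))=-\chi(E,k(y))\cdot\rk E=-(\rk E)^2\le0.\]
So $\tilde T$ is of neither kind.
\end{proof}

\end{document}
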